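\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bk}{Bk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[lem]{Setup}
\numberwithin{equation}{section}

\begin{document}
\title[Singular homology planes of general type]
{A singular homology plane of general type belongs to one of four explicit series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the singular $\Z$-homology planes whose smooth locus is of general
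type. They form four discrete series. The singular point is of type $A_1$ in
three of them and of type $A_2$ in the fourth. We deduce that a smooth homology
plane of general type has at most three automorphisms, and we list those with
more than one.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A \emph{homology plane} is a normal affine complex surface with the integral
homology of a point. We call it \emph{of general type} if its smooth locus has
logarithmic Kodaira dimension $2$. Gurjar, Koras, Miyanishi and Russell
\cite{GKMR} proved that such a surface has at most one singular point, that this
point is a cyclic quotient singularity, and they expected its order to be
bounded. The singular homology planes which are not of general type have been
classified \cite{MS,Pa2}. For general type, the only classification known to us
is that of Pe{\l}ka \cite{Pe}, which treats smooth surfaces and assumes Palka's
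Negativity Conjecture.

We give an unconditional classification in the singular case. In $\PP(1,2,3)$,
with coordinates $x,y,z$, consider the curves
\begin{gather*}
C_0=\{z^2=y^3\},\qquad H_3=\{x^3-3xy+2z=0\},\\
H_4=\{x^4-6x^2y+8xz-3y^2=0\}.
\end{gather*}
The curve $H_g$ has contact of order $g-1$ with $C_0$ at $(1:1:1)$ and crosses
it transversally at $o_g=(1-g:1:1)$. Put
\begin{gather*}
U_1=\{(x,y)\in\C^2 : x^2\ne1,\ y^2\ne1\}/\{\pm1\},\\
U_2=\PP(1,2,3)\setminus(C_0\cup H_4),\qquad
U_3=\PP(1,2,3)\setminus(C_0\cup H_3).
\end{gather*}
For valuations $\nu_1,\nu_2,\dots$ write
$U[\nu_1,\nu_2,\dots]=\Spec\{f\in\OO(U):\nu_s(f)\ge0\text{ for all }s\}$.
In the next statement $i,j,k,l$ are positive integers and all valuations are
monomial, that is, given by weighted blow-ups.

\begin{main}
The singular homology planes of general type are exactly the following surfaces.
\begin{enumerate}
\item[(I)] $U_1[\nu_1,\nu_2]$, where $\nu_1$ gives $(x-1,y-1)$ the weights
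$(i,j)$ and $\nu_2$ gives $(x-1,y+1)$ the weights $(k,l)$. Here $il-jk=\pm1$,
$ij>1$ and $kl>1$.
\item[(II)] $U_1[\nu_1,\nu_2]$, where $\nu_1$ is as in {\rm(I)} and $\nu_2$
gives $(1/x,1/y)$ the weights $(k/2,l/2)$. Here $k,l$ are odd, $il-jk=\pm1$,
$ij>1$, $kl>1$ and $(ij,kl)\ne(2,3)$.
\item[(III)] $U_2[\nu]$, where $\nu$ gives $(C_0,H_4)$ the weights $(i,j)$ at
$o_4$. Here $2i-3j=\pm1$.
\item[(IV)] $U_3[\nu]$, where $\nu$ gives $(C_0,H_3)$ the weights $(i,j)$ at
$o_3$. Here $i-2j=\pm1$ and $ij>1$.
\end{enumerate}
The singular point is of type $A_1$ in {\rm(I)--(III)} and of type $A_2$ in
{\rm(IV)}.
\end{main}

Each of these surfaces has a unique smooth cyclic cover which is unramified
outside the singular point. These covers account for all symmetries of smooth
homology planes of general type.

\begin{main}
Let $V$ be a smooth homology plane of general type. Then $|\Aut(V)|\le3$.
Moreover:
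\begin{enumerate}
\item The surfaces $V$ with $|\Aut(V)|=2$ are exactly the double covers of the
surfaces {\rm(II)} with $i$ even and $k=1$.
\item The surfaces $V$ with $|\Aut(V)|=3$ are exactly the triple covers of the
surfaces {\rm(IV)} with $3\mid j$.
\end{enumerate}
\end{main}

Koras conjectured that a smooth $\Q$-homology plane of general type has at most
six automorphisms. Pe{\l}ka \cite{Pe} derives this from the Negativity
Conjecture, and notes that no unconditional bound was known even for
$\Z$-homology planes. Homology planes with symmetries were constructed by tom
Dieck \cite{tD} and by Miyanishi and Sugie \cite{MS}, and the construction in
Theorem 1 is that of tom Dieck and Petrie \cite{tDP}. We do not claim that the
individual surfaces are new. Our contribution is that there are no others. The
proof uses integral homology throughout and does not classify $\Q$-homology
planes.

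The starting point is that the smooth locus has Euler characteristic zero. Let
$D$ be the boundary divisor. If the singular point is not a rational double
point, or if $|2K+D|\neq\emptyset$, then Riemann--Roch gives a foliation with
very few singularities (\S3). A logarithmic de Rham complex shows that $K+D$,
written as a combination of boundary curves, has a negative coefficient (\S2).
Together with the Bogomolov--Miyaoka--Yau (BMY) inequality, these facts force
the minimal model program for $K+\frac12D$ to end with a Mori fiber space
(\S\S4,\,5), which we then identify (\S6). The use of this program is due to
Palka \cite{Pa3} and is also the basis of \cite{Pe}. For smooth surfaces the
Riemann--Roch computation goes back to \cite{FZ,Pa3}. The Chern class argument
in \S3 is that of Bogomolov and Miyaoka, and the treatment of twigs there is
modelled on McQuillan's Zariski decomposition for foliations, see \cite{Br}.

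\section{Preliminaries}

For twigs, tips, barks and minimal normal crossing (MNC) divisors see
\cite[\S1]{GKMR}. We write $d(T)$ for the determinant of the negative of the
intersection matrix of $T$, and $\ind(T)=-(\Bk T)^2\geq 1/d(T)$ for the
inductance of a twig. The letter $e$ denotes the topological Euler
characteristic. On a surface with quotient singularities all sheaves of forms
are reflexive, and a form \emph{vanishes} at a singular point if its lift to the
local chart $\C^2$ vanishes at the origin.

Let $S'$ be a singular homology plane of general type. Let $X$ be a completion
of $S'$ which is smooth along the MNC divisor $D=X\setminus S'$, and let
$\ol S\to X$ be the minimal resolution, with exceptional divisor $E$.

\begin{lem}\label{basic}
\begin{enumerate}
\item $S'$ is rational and has one singular point $q$, of some type
$\frac1m(1,c)$.
\item $D$ is a tree of rational curves and not a chain. Its non-branching
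components have self-intersection $\le-2$. The divisor $P=K_X+D-\Bk D$ is nef
and big.
\item The components of $D$ form a basis of $\Lambda=\Pic X$, and $|d(D)|=m$.
The groups $H_1(S'\setminus\{q\};\Z)$ and $\Cl S'=\Lambda^*/\Lambda$ coincide
with the local fundamental group and the local class group at $q$.
\item No curve in $S'$ is homeomorphic to $\C$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), (2), and the equalities $H_1(\ol S\setminus D;\Z)=0$ and $|d(D)|=d(E)$,
see \cite[Theorem 1 and \S1]{GKMR}. The two equalities say that the components
of $D$ and of $E$ span primitive sublattices of $\Pic\ol S$ which are orthogonal
complements of each other. This gives (3). For (4) see \cite{GM}, and also
\cite{Pa1}.
\end{proof}

Expanding the determinant shows that if two twigs $T_1,T_2$ of a tree meet the
same component, then $\gcd(d(T_1),d(T_2))$ divides the determinant of the tree.
If both twigs are $(-2)$-curves, then $4$ divides it.

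Let $(Y,\Delta)$ be obtained from $(X,D)$ by contracting all non-branching
components. We identify $P$ with $K_Y+\Delta$. The components $\Delta_v$ of
$\Delta$ form a tree. We call the indices $v$ \emph{vertices}, and we call $v$
an \emph{end} if it has exactly one neighbor in this tree. Put
\[
P\equiv\sum a_v\Delta_v,\qquad \beta_v=P\cdot\Delta_v\ge0,\qquad
\beta=\sum\beta_v .
\]
Thus $P^2=\sum a_v\beta_v$. If $D$ has $\delta$ branches at $v$, then
$\beta_v=\delta-2-\sum1/d(T)$, where $T$ runs over the maximal twigs at $v$. Let
$\tau$ be the number of all maximal twigs of $D$. Summing over them, we have
\begin{equation}\label{sums}
P^2=(K+D)^2+\sum\ind(T),\qquad \beta=\tau-2-\sum 1/d(T).
\end{equation}
Put $p=h^0(X,2K+D)$. By Kawamata--Viehweg vanishing, $p=\chi(2K+D)$.

We use two results on log canonical surface pairs. The Bogomolov--Sommese
theorem says that a rank one subsheaf of the sheaf of logarithmic $1$-forms is
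not big \cite{La,GKKP}. The BMY inequality \cite[Theorem 0.1]{La} says that if
the log canonical divisor is $\Q$-effective, then its square is at most three
times the orbifold Euler number of the pair. It has the following special case.

\begin{lem}\label{bmy}
Let $\epsilon_v\in[0,1]$ be rational numbers such that
$P_\epsilon=P-\sum\epsilon_v\Delta_v$ is $\Q$-effective. Then
\[
P_\epsilon^2\le3\Bigl(\frac1m-\sum\epsilon_v\beta_v+
\sum_{v<w}\epsilon_v\epsilon_w\,\Delta_v\cdot\Delta_w\Bigr).
\]
If only one $\epsilon_v=\epsilon$ is non-zero, this reads
\begin{equation}\label{one}
P^2+\epsilon\beta_v+\epsilon^2\Delta_v^2\le3/m .
\end{equation}
In particular $P^2<3/m$. The same holds if $(Y,\Delta)$ is replaced by a simple
normal crossing (SNC) completion, with some admissible twigs contracted, of an
affine open set $U\subset S'$ with $q\in U$ and $e(U)=1$.
\end{lem}

For the strict inequality take a small $\epsilon$ at a component with
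$\beta_v>0$.

Let $C\not\subset\Delta$ be a curve in $Y$. Call a point of its normalization
\emph{special} if it lies over $\Delta$ or over a point at which $C$ has several
branches. By Lemma \ref{basic}(4),
\begin{equation}\label{special}
2\,\mathrm{genus}(C)-2+\#\{\text{special points}\}\ge0 .
\end{equation}

\begin{lem}\label{curves}
We have $P\cdot C>0$. If $q\in C$, then $x=P\cdot C$ satisfies
$x+x^2/P^2\ge1-1/m$.
\end{lem}

\begin{proof}
In the adjunction formula for $(K+\Delta+C)\cdot C$, a special point contributes
at least $1$ and a point over $q$ at least $1-1/m$. If a point over $q$ is
special, there are at least three special points. Hence $P\cdot C+C^2\ge0$, and
$P\cdot C+C^2\ge1-1/m$ if $q\in C$. Now apply the Hodge index theorem.
\end{proof}

\begin{lem}\label{two}
Suppose that there are exactly two vertices $v,w$ and that $a_w\le-1$. Then
$\beta_v,\beta_w\ge\frac16$. If $\beta_v\ge\frac1m$, then $P^2<\frac2m$. If
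$\beta_v<\frac1m\le\beta$, then $P^2<\frac2m+(\frac1m-\beta_v)^2/\beta_w$.
\end{lem}

\begin{proof}
Since $P^2>0$, both $a_v$ and $\beta_v$ are positive. Put
$\gamma=\Delta_v\cdot\Delta_w$ and $\rho=a_v/|a_w|$. The equations defining
$\beta_v$ and $\beta_w$ give
\[
\Delta_v^2>\gamma/\rho,\qquad \Delta_w^2\ge\rho\gamma-\beta_w .
\]
So $\beta_w>0$ by the Hodge index theorem. At an end, a positive $\beta_v$ is at
least $\frac16$.

Choose $s\in(0,1]$ and $t\in[0,1]$ with $s\beta_v+t\beta_w=1/m$ and with $t=0$
or $s=1$. Then
\[
(P-s\Delta_v-t\Delta_w)^2>P^2-2/m-t^2\beta_w+4st\gamma .
\]
If $P^2\ge2/m+t^2\beta_w$, this divisor is big and its square exceeds
$3st\gamma$. This contradicts Lemma \ref{bmy}.
\end{proof}

\section{A negative coefficient of the nef part $P$}

\begin{lem}\label{cover}
A cyclic cover $\wt S\to S'$ of prime power degree, unramified outside $q$, is
$\Q$-acyclic.
\end{lem}

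\begin{proof}
Let $\ell$ be the prime. The group $\pi_1(S'\setminus\{q\})$ has finite cyclic
abelianization, so its pro-$\ell$ completion is finite. The same then holds for
each normal subgroup of $\ell$-power index, whence $b_1(\wt S)=0$. There is one
point over $q$, so $e(\wt S)=1$. As $\wt S$ is affine, it is $\Q$-acyclic.
\end{proof}

\begin{setup}\label{setcover}
Let $r$ be the order of $K$ in $\Cl S'$, and assume that $r$ is $1$ or a prime
power. Let $\wt S\to S'$ be the canonical cover, with group $G\cong\Z/r$. It
carries a nowhere vanishing $2$-form $\omega$, on which $G$ acts by a faithful
character. Let $(\wt Y,\wt\Delta)$ be the normalization of $(Y,\Delta)$ in
$\wt S$, and let $r_v$ be the ramification index over $\Delta_v$. Call $v$
\emph{split} if $r$ components of $\wt\Delta$ lie over $\Delta_v$.

The singular points of $\wt Y$ on $\wt\Delta$ are toric. Resolve them minimally
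to obtain $(\wt X,\wt D)$. By Lemma \ref{cover}, $\wt D$ is a rational tree
whose components form a basis of $H^2(\wt X;\Q)$, and
$H^0(K_{\wt X})=H^1(K_{\wt X})=0$. Put $\alpha_i=1+\ord_{\wt D_i}\omega$. On a
component over $\Delta_v$ we have $\alpha_i=r_va_v$. Let $\wt D_+$ and $\wt D_-$
be the unions of the components with $\alpha_i>0$ and with $\alpha_i\le0$.
\end{setup}

\begin{prop}\label{sign}
In Setup \ref{setcover} the following hold.
\begin{enumerate}
\item There is a split end $w$ with $a_w\le-1$. Its neighbor $v$ is split or has
$a_v>0$. In particular there are at least two vertices, and $\tau\ge4$.
\item For every non-trivial character of $G$ there is an eigenfunction $f\neq0$
on $\wt S$ such that $df$, as a logarithmic form, has order at least
$1-\alpha_i$ along each $\wt D_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A=\sum\alpha_i\wt D_i\sim K+\wt D$. This is the round-up of the pull-back
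of $P$. Consider the de Rham complex $\Omega^\bullet(\log\wt D)(-A)$, whose last
term is generated by $\omega$. We have $H^1(\OO(-A))=0$ by Kawamata--Viehweg,
and $H^0(\Omega^1(\log\wt D)(-A))=0$ by Bogomolov--Sommese. Hence the
hypercohomology $\mathbb H^1$ vanishes, and $\omega$ has a non-zero class in
$\mathbb H^2$.

Replacing $A$ by $\wt D_+$ does not change the hypercohomology \cite[\S2]{EV}.
So $\mathbb H^i=H^i(X^\circ,D^\circ;\C)$, where $X^\circ=\wt X\setminus\wt D_-$
and $D^\circ=\wt D_+\setminus\wt D_-$. Since $\mathbb H^1=0$, the divisor
$\wt D_+$ is connected. Further, $H^1(X^\circ)=0$, the components of $\wt D_+$
form a basis of $H^2(X^\circ)$, and $H^2(X^\circ)\to H^2(D^\circ)$ is onto. In
the representation ring of $G$ we get
\[
\mathbb H^2=H^1(D^\circ)+H^2(X^\circ)-H^2(D^\circ).
\]
This is the permutation representation on the set $\wt D_+\cap\wt D_-$, or
equivalently on the connected components of $\wt D_-$. It contains the faithful
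character of $\omega$. So some connected component $Q$ of $\wt D_-$ has trivial
stabilizer.

(1) Along an exceptional chain of $\wt X\to\wt Y$, adjunction gives
$\alpha_{i-1}+\alpha_{i+1}=-\wt D_i^2\,\alpha_i$, where the value beyond a tip
is taken to be $1$. So the sign changes at most once along such a chain, and $Q$
contains a component of $\wt\Delta$. Some $a_v$ is positive, and $Q$ is a branch
of the tree $\wt D$. Hence $Q$ contains an end of $\wt\Delta$ with all its
twigs. Its image is a split end $w$, and $a_w$ is an integer $\le0$. If $a_w=0$,
the $\alpha_i$ on these twigs would be positive. So $a_w\le-1$. If $a_v\le0$,
then $Q$ contains a component over $\Delta_v$, so $v$ is split.

(2) Write $\mathrm{div}\,\omega=R-Z$, where $Z=\sum_{\wt D_-}(1-\alpha_i)\wt D_i$.
Since $H^0(K)=H^1(K)=0$, the restriction $H^0(\OO(R))\to H^0(\OO_Z(R))$ is an
equivariant isomorphism. Let $f$ be the preimage of a non-zero locally constant
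eigenfunction supported on the orbit of $Q$.
\end{proof}

\section{Twisted logarithmic $1$-forms}

\begin{lem}\label{exist}
If $p>0$, or if $q$ is not a rational double point, then $\Omega^1_X(\log D)(K)$
has a non-zero section $\theta$.
\end{lem}

\begin{proof}
Let $\Gamma\subset GL(2,\C)$ be the local group at $q$. The orbifold second
Chern number of $\Omega^1(\log D)$ is $1/m$. So orbifold Riemann--Roch gives
\[
\chi(K)-\chi\bigl(\Omega^1(\log D)(K)\bigr)+\chi(2K+D)
=\frac1m\sum_{\gamma\in\Gamma}\det\gamma .
\]
Hence $\chi(\Omega^1(\log D)(K))$ is $p$ for a rational double point and $p+1$
otherwise. The group $H^2$ is dual to $H^0(\Omega^1(\log D)(-K-D))$, which
vanishes by Bogomolov--Sommese.
\end{proof}

\begin{lem}\label{ineq}
Let $\OO(M)\subset\Omega^1_Y(\log\Delta)$ be saturated. Suppose that
$M\equiv Z-\sum(a_v-c_v)\Delta_v$ with $Z\ge0$ and all $c_v>0$, and put
$\beta^*=\sum c_v\beta_v$.
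\begin{enumerate}
\item We have $\beta^*\le P^2+1/m$.
\item Assume that the inclusion vanishes at $q$, or that $Z\ge C$ for a curve
$C$ through $q$. If $m=2$ and $P^2\ge\frac23$, then $\beta^*\le P^2+\frac16$. If
$m\ge3$, $\beta^*>1/m$ and some $a_v$ is negative, then $\beta^*<P^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $P^2-\beta^*=Z\cdot P-M\cdot P$. The inclusion is a section of
$\Omega^1(\log\Delta)(-M)$ with isolated zeros. Their number, counted in the
orbifold sense, is
\begin{equation}\label{c2}
1/m-M\cdot P+M^2 .
\end{equation}
If $M\cdot P>0$, then $M^2\le0$ because $M$ is not big. So $M\cdot P\le1/m$,
which proves (1).

If the inclusion vanishes at $q$, then \eqref{c2} is at least $1/m$. Hence
$M\cdot P\le0$ and $\beta^*\le P^2$. In case of equality, $M\equiv0$ by the
Hodge index theorem, and $Z$ is supported on $\Delta$ by Lemma \ref{curves}.
Then $a_v\ge c_v>0$ for all $v$.

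If $Z\ge C$, then $P^2\ge\beta^*+x-1/m$ with $x=P\cdot C$. For $m=2$ and
$P^2\ge\frac23$, Lemma \ref{curves} gives $x\ge\frac13$. For $m\ge3$ and
$\beta^*>1/m$ we have $P^2>x$, so that lemma gives $2x>1-1/m\ge2/m$.
\end{proof}

A section $\theta$ as in Lemma \ref{exist} gives such an $M$ with all $c_v=1$,
so that $\beta^*=\beta$. The assumption in (2) holds if $\theta$ vanishes at
$q$.

Suppose now that $q$ is a rational double point and $p>0$. Then $\theta$
vanishes at $q$, since $\Gamma$ fixes no non-zero covector. Riemann--Roch gives
$K\cdot(K+D)=p$ and $(K+D)^2=p-2$. By \eqref{sums}, Proposition \ref{sign} and
Lemma \ref{ineq},
\begin{equation}\label{Pbeta}
P^2+\beta\ge p+\tau-4\ge p,\qquad\text{and}\qquad
P^2+\beta<6/m\ \text{ if }m\ge3 .
\end{equation}
In particular $m\le5$, so $m$ is a prime power.

\begin{prop}\label{key}
If $q$ is a rational double point and $p>0$, then $|3K+D|\ne\emptyset$.
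\end{prop}

\begin{proof}
We work on $X$. Let $Z$ be the divisor of zeros of $\theta$, and put $M=Z-K$ and
$L=K+D-M$. The subsheaf $\OO(M)\subset\Omega^1(\log D)$ is saturated and defines
a foliation. As in \eqref{c2}, the inclusion has $1/m-L\cdot M$ zeros. When the
log canonical divisor of an SNC pair is pseudo-effective, so is the determinant
of every quotient of its logarithmic cotangent bundle \cite[Theorem 1.3]{CP}.
Applied to $(\ol S,D+E)$, this shows that $L$ is pseudo-effective.

\smallskip
\textsc{Step 1.} \emph{We have $L\cdot Z\ge0$.}
A component $D_i$ is invariant exactly when the residue map
$\OO(M)|_{D_i}\to\OO_{D_i}$ is non-zero. In that case $M\cdot D_i\le0$.
Otherwise $\OO(M)|_{D_i}$ maps non-trivially to the logarithmic forms on $D_i$,
so $L\cdot D_i\ge0$. We need the following observation.

\smallskip
$(*)$ \emph{Let $Q$ be a connected component of the invariant part of $D$. If
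$M\cdot Q=0$, then the only singular points of the foliation on $Q$ are the
crossing points of $Q$, and $d(Q)=0$.}
\smallskip

Indeed, $\OO(M)$ is then trivial on $Q$, and the residues are non-zero constants
$\lambda_i$. The Camacho--Sad formula \cite{Br} reads
$(\sum\lambda_jD_j)\cdot D_i=0$ for each $D_i\subset Q$.

Consider the twigs of $D$ all of whose components are invariant and orthogonal
to $M$. Let $B$ be the sum of the barks of the maximal twigs with this property.
We show that $L'=L-B$ is nef. It is orthogonal to these twigs. By $(*)$, a
component adjacent to one of them is invariant. If that component is
non-branching, then $L$ has degree at least $1$ on it and $B$ has degree less
than $1$. If it is the branching component at $v$, then $L'$ has degree at least
$\beta_v$ on it. On all other components of $D$ we have
$L'\cdot D_i=L\cdot D_i\ge0$.

Now contract the support of $B$. The foliation is given by a logarithmic vector
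field with values in $L'$, and $L'$ is pseudo-effective. Let $C$ be a curve not
in the boundary. If $C$ is not invariant, the tangency formula gives
$(L'+C)\cdot C\ge0$. So $L'\cdot C<0$ would force $C^2>0$, contrary to
pseudo-effectivity. If $C$ is invariant, the vector field lifts to its
normalization and vanishes at the special points. So $L'\cdot C\ge0$ by
\eqref{special}. Thus $L'$ is nef, and $L\cdot Z=L'\cdot Z+B\cdot K\ge0$.

\smallskip
\textsc{Step 2.} Suppose from now on that $|3K+D|=\emptyset$. \emph{Then
$h^0(L)=0$, $L\cdot D=-1$, $M^2\ge-1/m$, and the inclusion has no zero other
than $q$.}

Since $S'$ is acyclic, Hodge theory shows that $\Omega^1(\log D)$ has no
cohomology. Also $h^2(M)=h^0(2K-Z)=0$. The sheaf
$\mathcal L=\Omega^1(\log D)/\OO(M)$ has finite colength in $\OO(L)$. It follows
that neither $\mathcal L$ nor $\OO(L)$ has higher cohomology.

At a rational double point, the correction term in Riemann--Roch depends only on
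the local class of the divisor up to sign. So it is the same for $L$, $K+L$ and
$M$, and
\[
\chi(K+L)=h^0(L)+K\cdot L,\qquad \chi(L)-\chi(M)=\tfrac12(L-M)\cdot D .
\]
We have $h^0(K+L)=0$, because $K+L+Z=3K+D$. We have $h^2(K+L)=h^0(-L)=0$,
because $L$ is pseudo-effective and $M$ is not big. So $h^0(L)+K\cdot L\le0$. On
the other hand, the integer $K\cdot L=L\cdot Z-L\cdot M$ is at least $-1/m$.
Hence $h^0(L)=K\cdot L=0$ and $L\cdot M\ge0$. The last inequality leaves no room
for a zero at a smooth point.

Now $\chi(\mathcal L)=0$, so $\chi(M)=0=\chi(L)$. Therefore
$L\cdot D=M\cdot D=-1$. Finally $M\cdot K=p$, so
$M^2=p-1-L\cdot M\ge-1/m$.

\smallskip
\textsc{Step 3.} \emph{The foliation has a first integral $\phi\in\OO(S')$ with
$\phi(q)=0$, which is a non-zero constant on some component of $D$.}

Let $\wt S\to S'$ be the smooth cover of degree $m$. On $\wt S$ the sheaf
$\OO(M)$ is generated by an eigenform $\eta$. Let $\mu_i\in\Q$ be its order
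along $D_i$ as a logarithmic form. The sections of $-M$ and of $L$ are the
functions and the logarithmic $2$-forms, respectively, which have the character
of $\eta$ and orders at least $\mu_i$. So $d\eta$ is a section of $L$, and
$d\eta=0$. By Lemma \ref{cover}, $\eta=df$ for an eigenfunction $f$ vanishing
over $q$. Put $\phi=f^m$. The order of $f$ along $D_i$ equals $\mu_i$ unless
$\phi$ is a non-zero constant on $D_i$. If this exception never occurred, then
$-M$ and hence $K=Z-M$ would be effective, which is false.

\smallskip
\textsc{Step 4.} Blow up crossing points of $D$ until $\phi$ is a morphism to
$\PP^1$ near every crossing point. The sheaves $\Omega^1(\log D)$ and $\OO(M)$
pull back, so $L\cdot D$ and $M^2$ do not change. The function $\phi$ is
constant on each connected component $Q$ of the invariant part of $D$. It has
poles, so $Q\ne D$ by Step 3. Hence
\[
L\cdot Q=-2+Q\cdot(D-Q)-M\cdot Q\ge-1-M\cdot Q .
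\]
Since $L\cdot D=-1$, some $Q$ has $M\cdot Q=0$. By $(*)$, $\phi$ has no base
point on $Q$, and $Q$ supports a whole connected component of a fiber. So $\phi$
has no base points at all.

Let $F_s$ be the fiber of $\phi$ over $s$, and $F_s^\circ$ the reduced sum of
its components outside $D$. The divisor of the logarithmic form $d\phi$ is
\[
M\sim-F_\infty+\sum_{s\ne\infty}(F_s-F_s^\circ).
\]
So $M^2=\sum(F_s^\circ)^2$, and each term is $\le0$. Let $s\ne0$ be the value
found in Step 3. No connected component of $F_s$ lies in $D$, since
$F_\infty$ does and the components of $D$ are independent. Thus
$(F_s^\circ)^2<0$. This number is an integer because $q\notin F_s$. Hence
$M^2\le-1$, contrary to Step 2.
\end{proof}

\section{The singular point is a rational double point}

\begin{prop}\label{duval}
The point $q$ is of type $A_{m-1}$.
\end{prop}

\begin{proof}
Suppose not. Then $m\ge3$, and $r=m/\gcd(m,c+1)>1$. By Lemmas \ref{exist} and
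\ref{ineq},
\begin{equation}\label{four}
\beta\le P^2+1/m<4/m .
\end{equation}

\textsc{Step 1.} \emph{We have $m\le11$.}
Otherwise $\beta<\frac13$. A vertex with two neighbors has $\beta_v\ge\frac12$.
An end has $\beta_v\ge\frac16$, unless it has just two twigs and both are
$(-2)$-curves, in which case $\beta_v=0$. So exactly one vertex $v$ has
$\beta_v>0$, and all branches of $D$ at $v$ are twigs, with the possible
exception of one dihedral fork orthogonal to $P$. Contract these branches, and
let $\Pi$ be the product of their determinants.

The resulting log canonical pair has Picard number one, and
$\Delta_v^2=m/\Pi$ on it. Because of $\theta$, the divisor $-K$ is not big. So
$K$ is nef, that is, $a_v\ge1$. Hence $\Pi\beta=ma_v\ge12$. We apply the BMY
inequality with empty boundary.

If there is no fork, we get $\beta\le1/m\le\frac1{12}$. The twigs then have
determinants $(2,3,d)$ with $d\le12$, or $(2,4,5)$, $(2,4,6)$ or $(3,3,4)$. In
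each case $\Pi\beta\le6$, a contradiction. If there is a fork, of determinant
$d\ge4$, its local group has order at least $2d$, and we get
$\beta\le\frac1{12}+\frac1{2d}<\frac14$. So the twigs at $v$ have determinants
$2,3$, and $\beta=\frac16$. Then $d=\Pi\beta\ge12$ and $\beta\le\frac18$, again
a contradiction.

\smallskip
\textsc{Step 2.} If $r$ is even, then $c$ is odd and $4\mid m$. So $r$ is a
prime power by Step 1, and Proposition \ref{sign} applies. Let $w$ be the end it
provides.

Some non-trivial character of $G$ does not occur in the cotangent space of the
chart at $q$. This is clear if $r<m$ or $r\ge4$, and if $r=m=3$ it holds because
$c=1$. For the corresponding function $f$, the form $df$ vanishes at $q$. It
defines a subsheaf as in Lemma \ref{ineq}(2) with $c_v=1/r_v$. Therefore
\begin{equation}\label{star}
\beta^*=\sum\beta_v/r_v<P^2\qquad\text{provided that }\beta^*>1/m .
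\end{equation}
If $v$ is unramified, a $G$-fixed point over $\Delta_v$ lies over a crossing
point of $\Delta$ or over a twig whose determinant is divisible by $r$.

\smallskip
\textsc{Step 3.} \emph{The case $\tau=4$.}
There are two vertices $v,w$. The group $G$ preserves some component of the tree
$\wt\Delta$. This component lies over $\Delta_v$, and $G$ acts faithfully on it
because $w$ is split. So both vertices are unramified, $a_v$ and $a_w$ are
integers, and $r$ divides the determinants of both twigs at $v$. As $\beta_v>0$,
we get $\beta_v\ge\frac14$, and $\beta_v\ge\frac13$ if $m=3$. By \eqref{star}
and Lemma \ref{two},
\[
5/12\le\beta<P^2<2/m .
\]
So either $m=4$ and $(\beta_v,\beta_w)=(\frac14,\frac16)$, or $m=3$,
$\beta_v=\frac13$ and $\beta_w\in\{\frac16,\frac14,\frac3{10}\}$. In none of
these cases does $\Z\beta_v+\Z\beta_w$ meet the open interval $(\beta,2/m)$. But
it contains $P^2$.

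\smallskip
\textsc{Step 4.} \emph{The case $\tau\ge5$, $m\ge4$.}
If $m=4$, then $c=1$ and $\theta$ vanishes at $q$, so $\beta<P^2<\frac34$. If
$m\ge5$, then $\beta<\frac45$. In both cases \eqref{sums} shows that $\tau=5$
and that at least four twigs are $(-2)$-curves. Two of them, $T_1$ and $T_2$,
are at the same vertex. So $4\mid m$, and since $\beta\ge\frac12$, \eqref{four}
gives $m=4$ and $r=2$.

The class of $\frac12(T_1+T_2)$ is the only element of order two in
$\Lambda^*/\Lambda$. So there is no second such pair of twigs, the fifth twig
has determinant $3$, and $\beta=\frac23$. This class is also the class of $K$,
so all $a_v$ are integers. Hence $P^2\in\frac16\Z$, which contradicts
$\frac23<P^2<\frac34$.

\smallskip
\textsc{Step 5.} \emph{The case $\tau\ge5$, $m=3$.}
Now no vertex carries two $(-2)$-curves as maximal twigs. Suppose first that no
vertex is ramified. The $G$-stable components of $\wt\Delta$ form a non-empty
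tree, and $G$ has two fixed points on each. So there are two twigs, not at $w$,
with determinant divisible by $3$. By \eqref{sums}, $\beta\ge1$. This
contradicts \eqref{star}, since $P^2<1$.

So some vertex $u$ is ramified. Its neighbors are not split, so between $u$ and
$w$ there is a vertex $v$ which is neither ramified nor split. Since
$\beta<\frac43$, we have $\tau=5$, and $u,v,w$ are all the vertices. The twig at
$v$ has determinant divisible by $3$, so $\beta_v\ge\frac23$. A loop around
$\Delta_u$ is a $d(T)$-th power for each twig $T$ at $u$. So these two
determinants are prime to $3$. They are then coprime, and $\beta_u\ge\frac3{10}$.
By \eqref{star},
\[
P^2>\beta_u/3+\beta_v+\beta_w .
\]
By Proposition \ref{sign} we have $a_v>0$. As in Lemma \ref{two}, this gives
$\Delta_w^2>-\beta_w$ and $\beta_w\ge\frac16$. So $P-\frac12\Delta_w$ is big,
and \eqref{one} gives $P^2<1-\beta_w/4\le\frac{23}{24}$. It follows that
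$\beta_v=\frac23$, $\beta_w=\frac16$ and $\beta_u\in\{\frac3{10},\frac5{14}\}$.
The numbers $3a_u,a_v,a_w$ are integers. So $P^2$ is a multiple of $\frac1{30}$
larger than $\frac{28}{30}$, or a multiple of $\frac1{42}$ larger than
$\frac{40}{42}$. Both contradict $P^2<\frac{23}{24}$.
\end{proof}

\section{Reduction to a Mori fiber space}

A \emph{$(-2)$-twig} is a twig consisting of $(-2)$-curves.

\begin{setup}\label{setmmp}
Start with $(W,\Theta)=(\ol S,D)$ and repeat the following operations as long as
possible, each time replacing $\Theta$ by its image.
\begin{enumerate}
\item[(a)] Contract a $(-1)$-curve $C\not\subset\Theta$ which is disjoint from
$E$ and has $C\cdot\Theta=2$.
\item[(b)] Contract $C+T$, where $C\subset\Theta$ is a $(-1)$-curve, $T$ is zero
or a $(-2)$-twig meeting $C$, and $C\cdot(\Theta-C-T)=2$.
\end{enumerate}
From now on $(W,\Theta)$ is the final pair, and $n$ is the number of operations
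(a). Let $B$ be the sum of the barks of the maximal $(-2)$-twigs of $\Theta$.
Let $(\ol W,\ol\Theta)$ be obtained by contracting these twigs and $E$, and put
$U=\ol W\setminus\ol\Theta$. We set
\[
N=2K_W+\Theta-B,\qquad \iota=-B^2,\qquad g=p_a(\Theta),\qquad \kappa=K_W\cdot N .
\]
Thus $N$ is the pull-back of $2K_{\ol W}+\ol\Theta$, and $\iota$ is the sum of
the numbers $1-1/d(T)$ over the maximal $(-2)$-twigs $T$.
\end{setup}

\begin{lem}\label{model}
\begin{enumerate}
\item $\Theta$ has only double points.
\item $S'\setminus U$ is a disjoint union of $n$ curves isomorphic to $\C^*$.
Each of them is contracted to a point which lies on a loop of $\Theta$ and on
two different components.
\item The components of the $(-2)$-twigs span a primitive sublattice of
$\Pic W$.
\item We have $\kappa=K_W^2+p-g$, $\ N\cdot(K+\Theta)=2p-2+\iota$ and
$N^2=\kappa+2p-2+\iota$. If $N$ is nef and big, then $h^0(3K+\Theta)=p+\kappa$.
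\item On the minimal log resolution $(W',\Theta')$ of $(W,\Theta)$ we have
$(K+\Theta')^2=p-2+n$.
\end{enumerate}
\end{lem}

\begin{proof}
Both operations produce a double point, which gives (1). By Lemma
\ref{basic}(4), the curve in (a) meets $\Theta$ in two distinct smooth points.
So it removes a curve $A\cong\C^*$ disjoint from the previous ones, and it
creates a loop. Since $\Pic S'=0$, some unit on $U$ has order $1$ along $A$. If
only one component of $\Theta$ passed through the image of $A$, this order would
be a multiple of $\ord_A\Theta\ge2$. This proves (2).

By (2), $\ol S\setminus D$ maps birationally into the complement of the
$(-2)$-twigs in $W$. So this complement has $H_1=0$, which proves (3).

Every single blow-down contracts a curve $C$ with $C\cdot\Theta\in\{1,2\}$. So
it preserves $\chi(2K+\Theta)=K\cdot(K+\Theta)+p_a(\Theta)$, which therefore
equals $p$. The same holds on $W'$, where $p_a(\Theta')=n$. Now (4) and (5)
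follow from Riemann--Roch and Kawamata--Viehweg vanishing.
\end{proof}

\begin{lem}\label{cone}
If $N$ is not nef, then one of the following holds.
\begin{enumerate}
\item[(F)] $\ol W$ has Picard number two and a $\PP^1$-fibration whose fiber $F$
satisfies $F\cdot\Theta=3$.
\item[(P)] $\ol W$ has Picard number one and $-(2K+\ol\Theta)$ is ample.
\end{enumerate}
\end{lem}

\begin{proof}
Since $U$ is of general type, every $\PP^1$-fibration has $F\cdot\Theta\ge3$. By
the cone theorem for $(\ol W,\frac12\ol\Theta)$, it suffices to exclude a curve
$C\subset W$ with $N\cdot C<0$ whose image in $\ol W$ has negative square.

Suppose that $C\not\subset\Theta$. Then $C$ is a $(-1)$-curve, and by negativity
it meets at most one of the $(-2)$-curves contracted in $\ol W$, at most once.
We have $2\le C\cdot\Theta<2+B\cdot C$. So $C$ meets a $(-2)$-twig, misses $E$,
and has $C\cdot\Theta=2$. Then operation (a) applies.

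Suppose that $C\subset\Theta$. Let $T$ be the sum of the maximal $(-2)$-twigs
meeting $C$, and let $\iota_C$ be their contribution to $\iota$. Put
$\delta=C\cdot(\Theta-C-T)$. Then $\delta\ge1$, because $\Theta$ is not negative
definite, and
\[
N\cdot C=4p_a(C)-4-C^2+\delta+\iota_C .
\]
So $C$ is a $(-2)$-curve or a $(-1)$-curve. In the first case $\delta=1$ and
$\iota_C<1$, so $C+T$ is a longer $(-2)$-twig. In the second case $T$ is
connected, by negativity, and $\delta\le2$. If $\delta=2$, operation (b)
applies. If $\delta=1$, then $C+T$ contracts to a smooth point of the boundary.
By Lemma \ref{model}(2) the preimage of this point in $\ol S$ lies in $D$, so
$D$ is not MNC.
\end{proof}

\begin{prop}\label{negative}
We have $p=0$, and $N$ is not nef.
\end{prop}

\begin{proof}
If $p>0$, then $3K+\Theta$ is effective by Proposition \ref{key}. So $N$ is big,
and it is nef by Lemma \ref{cone}. By Lemma \ref{model}(4),
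\begin{equation}\label{kappa}
\kappa\ge1-p\qquad\text{if }p>0 .
\end{equation}
It therefore suffices to assume that $N$ is nef and to reach a contradiction. We
note:

\smallskip
$(**)$ \emph{If $K_W^2\ge0$ and $\kappa\ge0$, then $\kappa=N^2=0$.}
\smallskip

Indeed, $-K_W$ is then effective by Riemann--Roch, so $\kappa=0$, and the Hodge
index theorem gives $N^2=0$.

\smallskip
\textsc{Case $p=0$.} If $\kappa\ge0$, then $(**)$ applies, and $\iota=2$. So
$N\cdot(K+\Theta)=0$. As $K+\Theta$ is big, $N\equiv0$. Then $B$ is numerically
equivalent to an integral divisor, contrary to Lemma \ref{model}(3).

If $\kappa<0$, then $N$ is not big by Lemma \ref{model}(4), so $\iota=2-\kappa$.
Lemma \ref{bmy}, applied to $U$, gives $n+\iota-2<3/m$. Hence $\kappa=-1$,
$\iota=3$, $n=0$ and $m=2$. Now $2N$ is the class of a fiber of a
$\PP^1$-fibration. By Lemma \ref{model}(3), $2B$ is integral. So the maximal
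$(-2)$-twigs are six single curves. The divisor $\Theta$ has $9-K_W^2=10-g$
components, so two of the six meet the same component. This gives $4\mid m$, a
contradiction.

\smallskip
\textsc{Case $p=1$.} By \eqref{kappa} and $(**)$ we have
$K_W^2=\kappa+g-1<0$. So $\kappa=g=0$ and $K_W^2=-1$. The first operation in
Setup \ref{setmmp} would have raised $g$. Hence $(W,\Theta)=(\ol S,D)$, and $D$
has at most $10$ components.

We claim that every component $C$ of $D$ has $C^2\le-2$. Otherwise $C$ is the
branching component at some vertex $v$. If it has three branches, then
$N\cdot C\ge0$ forces $C^2=-1$ and $N\cdot C=0$. Then $K-C$ has square zero and
is orthogonal to $N$, contrary to the Hodge index theorem. So $C$ has at least
four branches, and $\tau\ge5$. By \eqref{Pbeta}, $m=2$ and $P^2+\beta\ge2$.
Lemma \ref{ineq} gives first $P^2\ge\frac34$ and then $P^2\ge\frac{11}{12}$. At
$v$, some branch is not a twig and at most one twig has determinant $2$. So
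$\beta_v\ge\frac56$. Also $\Delta_v^2\ge-1+\sum1/d(T)\ge1-\beta_v$. Since $3K+D$
is effective, we may take $\epsilon=\frac23$ in \eqref{one}, and we obtain
\[
\tfrac32\ge P^2+\tfrac29\beta_v+\tfrac49\ge\tfrac{11}{12}+\tfrac5{27}+\tfrac49
>\tfrac32 .
\]
This proves the claim.

Write $D=D_++D_-$ and $K\sim R-Z$ as in \S2, with $r=1$. The divisor $D_+$
supports a big divisor. A tree of at most five curves with self-intersections
$\le-2$ is negative semi-definite. So $D_+$ has at least six components, and
$D_-$ has at most four. Hence $D_-$ contracts to rational singularities, and
$Z\cdot(K+Z)\le-2$. But $Z\cdot(K+Z)=Z\cdot R\ge0$.

\smallskip
\textsc{Case $p\ge2$.} By \eqref{Pbeta}, $m=2$. For a component $C$ of $\Theta$
outside the $(-2)$-twigs, let $t_C$ be the number of maximal $(-2)$-twigs
meeting it, and put $h_C=(2K+\Theta)\cdot C-t_C$. Then $h_C\ge-t_C$, because $N$
is nef. By \eqref{kappa},
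\[
\sum h_C=N\cdot\Theta-\iota=2p-2-\kappa\le3p-3 .
\]
Let $\tau'$ be the number of tips of $\Theta'$, and $t$ the number of those
which are $(-2)$-curves. If $n=0$, then $\Theta'=D$ and $\tau'\ge4$.

A tip of $\Theta'$ with self-intersection $-b$ is of one of three kinds. It may
be exceptional over $W$, and then $b\in\{2,3\}$. It may be a tip $C$ of
$\Theta$, and then $b=2$ or $h_C=b-3\geq0$. Or it may be a curve $C$ which meets
the rest of $\Theta$ only at a point of tangency, and then $h_C=b-4\geq0$. Each
tangency accounts for at most one tip of the last kind, and it produces an
exceptional $(-2)$-tip. Let $s$ be the sum of the positive numbers $h_C$ over
the components which do not become tips. We get
\begin{equation}\label{cost}
\sum_{b\ge3}(b-3)+s\le3p-3+t .
\end{equation}
For $b\ge3$ we have $\frac1b\ge\frac13-\frac{b-3}{12}$. Contract the tips of
$\Theta'$ and apply Lemma \ref{bmy}. This gives
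\begin{equation}\label{tips}
\frac32>p-2+n+\sum\frac1b\ge\frac{9p+12n+4\tau'+t+s-21}{12}.
\end{equation}
In particular $n\le1$.

If $n=1$, then $\tau'\ge2$. Otherwise the big divisor
$K+\Theta'-\Bk\Theta'$ would be orthogonal to all components of $\Theta'$ but
one. A non-constant unit on $U$ would have order zero along that one. Its
divisor of zeros would then be nef, non-zero and orthogonal to a big divisor,
which is impossible. So \eqref{tips} gives $p=2$ and
$(n,\tau')\in\{(0,4),(0,5),(1,2)\}$.

Suppose that $(n,\tau')$ is $(0,5)$ or $(1,2)$. Then $t=s=0$. So $\Theta$ is
SNC, and $h_C=0$ for each component $C$ which is not a tip. Contract the maximal
twigs of $\Theta$, and let $P_U$ be the resulting log canonical divisor. By
\eqref{tips}, $P_U^2\ge\frac{17}{12}$, and some tip has $b\ge4$. Let $C$ be the
branching component carrying the twig with this tip. All twigs have determinant
at least $3$, so $P_U\cdot C\ge\frac5{12}$. From $h_C=0$ we get $C^2\ge-1$ on
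$W$, and hence $C^2\ge-P_U\cdot C$ after the contraction. Now \eqref{one} with
$\epsilon=\frac12$ gives $\frac32\ge\frac{17}{12}+\frac5{48}$, which is false.

Suppose finally that $(n,\tau')=(0,4)$. There are two vertices $v,w$, with
$a_w\le-1$, and $P^2\ge(13+t)/12>1$. By Lemma \ref{two}, the number
$\lambda=\frac12-\beta_v$ lies in $(0,\frac13]$. By \eqref{Pbeta},
$\beta\ge2-P^2>\frac12$. So Lemma \ref{two} gives
\[
2-\beta\le P^2<1+\lambda^2/\beta_w<1+\lambda .
\]
Hence $\beta_w>\frac12$, and $P^2<1+2\lambda^2\le\frac{11}9$. This forces
$t\le1$ and $\lambda>\frac16$. By \eqref{sums}, $P^2$ is the sum of the four
inductances, and those at $v$ add up to at least $\frac12+\lambda$. So the two
tips at $w$ satisfy
\[
\frac1b+\frac1{b'}<\frac12-\lambda+2\lambda^2\le\frac7{18}.
\]
Then $b,b'\ge3$ and $b+b'\ge11$, contrary to \eqref{cost}.
\end{proof}

\section{Proof of Theorem 1}

We first examine the two cases of Lemma \ref{cone}.

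\begin{lem}\label{caseF}
In case {\rm(F)}, removing at most two curves isomorphic to $\C^*$ from $U$
gives $U_1$.
\end{lem}

\begin{proof}
A singular fiber on $W$ consists of a $(-1)$-curve $C$ of multiplicity two and
of $(-2)$-curves contracted in $\ol W$. The latter form chains. So either $C$
joins two $(-2)$-curves, or $C$ meets the middle one of a chain of three. Let
$\Theta_h$ be the horizontal part of $\Theta$. It misses $E$, and a twig meets
the rest of $\Theta$ exactly once. As $\Theta_h\cdot F=3$, the curve $\Theta_h$
meets $C$ once and meets exactly one component $T$ of multiplicity one. Then $T$
lies in a twig, so $C\not\subset\Theta$. For the second kind of fiber, operation
(a) would apply to $C$. For the first kind, the other $(-2)$-curve must be $E$.
So $m=2$, and $E+2C+T$ is the only singular fiber.

A general fiber of $U\to\PP^1$ has $e=-1$, and the fiber through $q$ has $e=0$.
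No fiber is isomorphic to $\C$, and $e(U)=1$. So there are exactly two further
special fibers, and each is empty or isomorphic to $\C^*$. The monodromy of the
triple cover $\Theta_h\to\PP^1$ at the fiber through $q$ is a transposition.
Hence it is odd at one of the other two fibers and even at the remaining one.

Suppose that the even monodromy is a $3$-cycle. That fiber meets $\Theta_h$ in
one point, so it lies in $\Theta$. By Lemma \ref{model}(1), $\Theta_h$ is smooth
there and has contact of order three with it. The resolution of this point gives
two twigs of $D$ of determinant $3$ at the same vertex, contrary to $m=2$.

So the even monodromy is trivial. Choose a coordinate $x^2$ on the base with the
fiber through $q$ at $0$, the trivial monodromy at $1$ and the last special
fiber at $\infty$. Over $x\in\C\setminus\{\pm1\}$, the normalized pull-back of
$\ol W$ is a $\PP^1$-bundle with three disjoint sections. The involution
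preserves one section and exchanges the others. Take a fiber coordinate $y$ in
which the sections are $\infty,1,-1$. Then the involution is
$(x,y)\mapsto(-x,-y)$.
\end{proof}

\begin{lem}\label{caseP}
In case {\rm(P)}, either $U$ is one of $U_1,U_2,U_3$, or removing a curve
isomorphic to $\C^*$ from $U$ gives $U_1$.
\end{lem}

\begin{proof}
The surface $\ol W$ is a Gorenstein del Pezzo surface of degree $d\le8$. Put
$\deg C=-K\cdot C$, so that $C\cdot C'=\deg C\deg C'/d$ on $\ol W$. Since $p=0$,
we have $\deg\ol\Theta=d+g$. Here $0<g<d$, because $K+\ol\Theta$ and
$-(2K+\ol\Theta)$ are ample. Adjunction, for $\ol\Theta$ and for a component $C$
of it, gives
\begin{equation}\label{adj}
\iota=2-\frac{g(d-g)}d,\qquad
\iota_C=2-2p_a(C)-\frac{\deg C\,(d-\deg C)}d,
\end{equation}
where $\iota_C$ is as in Lemma \ref{cone}. By Lemma \ref{basic}(3), $K$ is an
integral combination of the components of $\ol\Theta$. So $\ol\Theta$ is
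reducible. Two components meet only at smooth points of $\ol W$, so $d$ divides
the product of their degrees. Also $e(\ol\Theta)=3-e(U)=2$.

\smallskip
\textsc{Step 1.} \emph{The degrees of the components are $(d,g)$, or $d=8$ and
they are $(4,4,4)$.}
If $d$ is prime, this follows from the divisibility. If $d=4$, the only other
possibility is $(2,2,2)$, which gives $\sum\iota_C=3>\iota$. If $d=6$, the
$(-2)$-twigs have at most two components in total, so $\iota\le1$ and
$2\le g\le4$. If no degree were $6$, there would be exactly two components, with
$d+g$ prime to $6$, which is false. So one degree is $6$, and divisibility
leaves room for only one more component. If $d=8$, then $\ol W=\PP(1,1,2)$ and
$\ol\Theta$ avoids the vertex, so all degrees are multiples of $4$ and $g=4$.

In the case $(4,4,4)$ we have three plane sections of the quadric cone which
meet in four points. So one of them is tangent to the other two. We may take
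them to be $z=0$, $z=x^2$ and $z=y^2$. Then $U=U_1$.

\smallskip
\textsc{Step 2.} Let $\ol\Theta=C+H$, with degrees $d$ and $g$. By \eqref{adj},
$C$ is a rational anticanonical curve in the smooth locus of $\ol W$, the curve
$H$ is smooth, and $C\cdot H=g$. We have $n=1$, so $\Theta$ has one loop. By
Lemma \ref{model}(2), $C$ is not nodal. Hence $C$ is cuspidal, and $H$ meets it
in two smooth points.

Let $\xi\in\Pic W$ satisfy $\xi^2=-2$ and $K\cdot\xi=0$. A multiple of $\xi$ is
a combination of $(-2)$-curves, and $\Pic^0C\cong\C$ is torsion free. So $\xi$
is trivial on $C$. The restriction sequence to $C$ and Riemann--Roch show that
$\xi$ or $-\xi$ is effective. Thus the $(-2)$-curves form a basis of the whole
root system in $K^\perp$. They form chains, so $d\ge5$. For $d=5$ the root
system is $A_4$, so there is no twig, whereas $\iota>0$ by \eqref{adj}. For
$d=7$ it has rank one instead of two. Therefore $\ol W$ is $\PP(1,2,3)$ or
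$\PP(1,1,2)$.

\smallskip
\textsc{Step 3.} Let $\ol W=\PP(1,2,3)$. We may take $C=C_0$, with smooth locus
$\{(t:1:1)\}$. For $g\le4$, restriction to $C_0$ identifies the forms of degree
$g$ with the polynomials in $t$ of degree at most $g$ without a term $t^{g-1}$.
The polynomial of $H$ has degree $g$ and two distinct roots. After rescaling
$x$, it is one of
\[
t^2-1,\qquad (t-1)^2(t+2),\qquad (t-1)^3(t+3),\qquad (t^2-1)^2 .
\]
The last one gives a non-reduced curve. The second and third give $U_3$ and
$U_2$. For the first, $H=\{y=x^2\}$. The curve $U\cap\{y=0\}$ is then isomorphic
to $\C^*$, and its complement is $\{x^2\ne1,\ z^2\ne1\}/\{\pm1\}=U_1$.

Let $\ol W=\PP(1,1,2)$. We may take $C$ with smooth locus $\{(t:1:1)\}$. Plane
sections correspond to polynomials without a term $t^3$. Two double roots give a
double line, so the intersection multiplicities of $H$ and $C$ are $3$ and $1$.
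Resolve the tangency by three blow-ups. Then $H$ becomes a $(-1)$-curve.
Contracting it gives the configuration with $d=6$ and $g=2$, and does not change
$U$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
\textsc{Step 1.} \emph{The valuations.}
By Proposition \ref{negative} and the last two lemmas, $S'$ contains one of the
surfaces $U_s$. By Lemma \ref{basic}(4), the curves removed in these lemmas are
closed in $S'$. So $S'\setminus U_s$ is a disjoint union of curves
$A\cong\C^*$. Since $\Pic S'=0$ and $S'$ has only constant units, we have:

\smallskip
$(\dagger)$ \emph{The orders along the curves $A$ of a basis of
$\OO(U_s)^*/\C^*$ form a square matrix of determinant $\pm1$.}
\smallskip

In a suitable SNC completion of $U_s$, the closure of each $A$ is a
non-branching boundary component on a loop, and the boundary stays connected
when all of them are deleted. Blowing up over a smooth point of a boundary never
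creates a component on a loop. So in the completions described next, each
$\ord_A$ is a monomial valuation centered at a crossing point on a loop.

Complete $U_1$ to $(\PP^1\times\PP^1)/\{\pm1\}$. The four boundary components
become branching on the minimal resolution. The crossing points are $(1,1)$,
$(1,-1)$, $(1,\infty)$, $(\infty,\infty)$ and $(\infty,1)$. The functions
$x^2-1$ and $y^2-1$ form a basis of units, so there are two valuations. By
connectedness they have different centers, and one center is $(1,\pm1)$. We may
assume that it is $(1,1)$. If the other were $(1,\infty)$ or $(\infty,1)$, the
determinant in $(\dagger)$ would have absolute value at least $2$. At
$(\infty,\infty)$, the orders $-k,-l$ of the two units have the same parity, so
both are odd by $(\dagger)$. Thus the valuations are as in (I) or (II), with
$il-jk=\pm1$.

For $U_2$ and $U_3$, resolve the tangency of $C_0$ and $H_g$, and let $H'$ be
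the last exceptional curve. The only loop consists of $C_0,H_g,H'$, all of which
are branching on the log resolution. A generating unit has orders $(2,-3,-3)$
along them for $U_2$, and $(1,-2,-2)$ for $U_3$. By $(\dagger)$, the center is
not $H_g\cap H'$. Both $H_g$ and $H'$ are $(-1)$-curves carrying a twig of $g-2$
curves of self-intersection $-2$. Contracting $H_g$ with its twig gives again
the configuration of Step 3 of Lemma \ref{caseP}, with $H'$ in place of $H_g$.
So we may assume that the center is $o_g$. Then $(\dagger)$ is the equation in
(III) or (IV).

\smallskip
\textsc{Step 2.} \emph{All such data give homology planes.}
Given valuations satisfying $(\dagger)$, extract the curves $A$ and delete them
from the boundary. The remaining boundary $D$ is a rational tree. The group
$\Cl U_s$ injects into the local class group at the singular point, so
$\Pic U_s=0$. By $(\dagger)$, the components of $D$ form a basis of the Picard
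group of the completion. So the complement of $D$ is $\Q$-acyclic and has
$H_1=0$. Such a surface is affine and is a homology plane \cite[\S1]{GKMR}.
Being affine and normal, it equals $U_s[\nu_1,\dots]$.

\smallskip
\textsc{Step 3.} \emph{The Kodaira dimension.}
For $U_1$ use the completion above. For $U_2$ and $U_3$, resolve the cusp and
the tangency and contract the twigs. Let $P_0$ be the log canonical divisor of
this log canonical pair. A curve singularity of type $A_{a-1}$ lowers its square
by $(a-2)^2/2a$. So for $U_1,U_2,U_3$ the number $P_0^2$ is
\[
1,\qquad \tfrac{16}6-\tfrac16-\tfrac43=\tfrac76,\qquad
\tfrac96-\tfrac16-\tfrac12=\tfrac56 .
\]
After the weighted blow-ups, the log canonical divisor of the homology plane is
$P_0-\sum A$. In the four series its square is
\[
1-\frac1{ij}-\frac1{kl},\qquad 1-\frac1{ij}-\frac2{kl},\qquad
\frac76-\frac1{ij},\qquad \frac56-\frac1{ij}.
\]
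These numbers are positive under the conditions of Theorem 1. (The determinant
condition excludes $ij=kl=2$ and $ij=kl=3$.) The divisor has positive degree on
the pull-back of an ample class, so it is big.

For the remaining weights the surface contains an affine line, so it is not of
general type by Lemma \ref{basic}(4). If $ij=1$ or $kl=1$ in (I) or (II), take
the closure of $y=x$ or of $y=-x$. If $(ij,kl)=(2,3)$ in (II), we may assume
that $(i,j,k,l)=(1,2,1,3)$. Take the closure of $2y=3x-x^3$, on which
$4(y^2-1)=(x^2-1)^2(x^2-4)$. If $ij=1$ in (IV), take the closure of $4y=x^2$.
\end{proof}

\section{Proof of Theorem 2}

Suppose that $\Aut(V)\ne\{1\}$. By \cite[Theorem 2 and \S7]{GKMR}, this group is
cyclic, it acts freely outside one fixed point, and $V/\Aut(V)$ is a singular
homology plane of general type with local group $\Aut(V)$. By Theorem 1,
$|\Aut(V)|\le3$, and $V$ is the smooth cover $\wt S$ of one of the surfaces
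(I)--(IV). Conversely, each such cover is of general type and is $\Q$-acyclic by
Lemma \ref{cover}. If it is a homology plane, the bound just proved shows that
its automorphism group is the covering group. It remains to decide when the
finite group $\Pic\wt S\cong H_1(\wt S;\Z)$ vanishes.

\smallskip
\textsc{Series (I).} The cover is obtained from $(\C\setminus\{\pm1\})^2$ by
adding four curves. The orders of $x\pm1$ and $y\pm1$ along them have
determinant $\pm(il-jk)(il+jk)$. So $|\Pic\wt S|=il+jk>1$.

\smallskip
\textsc{Series (II).} Exactly one of $i,j$ is even. Exchanging $x$ and $y$ if
necessary, we assume that it is $i$. The cover is obtained by adjoining $\xi$
with $\xi^2=x^2/(x^2-1)$. With $\eta=\xi y/x$, the preimage of $U_1$ is
\[
\{(\xi,\eta)\in\C^2:(\xi^2-1)(\eta^2-\xi^2+1)\ne0\}.
\]
The functions $\xi-1$, $\xi+1$ and $y^2-1$ form a basis of its units. So three
curves are added, two over $\nu_2$ and one over $\nu_1$. The orders of the units
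along them are
\[
(k,0,-l),\qquad(0,k,-l),\qquad(-i/2,-i/2,j).
\]
The determinant is $k(jk-il)$. So $|\Pic\wt S|=k$.

\smallskip
\textsc{Series (III) and (IV).} Denote the equations of $C_0$ and $H_g$ by the
same letters. The cover is obtained by adjoining an $m$-th root of some
$C_0^aH_g^b/x^{6a+gb}$.

Suppose that it is ramified along $C_0$. The resolution of the cusp has a
branching component, of multiplicity $6$ in the pull-back of $C_0$, which meets
a $(-3)$-tip of multiplicity $2$ and a $(-2)$-tip of multiplicity $3$. The tip
of multiplicity $m$ splits into $m$ tips meeting one component. So the boundary
of $\wt S$ is not unimodular, and $\wt S$ is not a homology plane. This settles
(III), since there a cover with $a=0$ would be unramified over $q$.

In (IV) we are left with the cube root of $H_3/x^3$. It is unramified along the
added curve exactly when $3\mid j$. In that case the preimage of $U_3$ is
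\[
\{(x,y,z)\in\C^3: x^3-3xy+2z=1,\ z^2\ne y^3\}.
\]
This is an open subset of $\C^2$ whose complement is an irreducible curve. So
one curve is added, and the unit $z^2-y^3=C_0/H_3^2$ has order $i-2j=\pm1$ along
it. Hence $\Pic\wt S=0$. \qed

\end{document}
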